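\documentclass[twoside]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\partial_\infty}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}\ }{\hfill{\bf q.e.d.}\par\medskip}

\begin{document}

\title{Hyperbolic Rank of Products of Manifolds, Groups and Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a product of symmetric spaces of noncompact type and of Hadamard manifolds with curvature bounded above by negative constants. We show that the hyperbolic rank remains additive when $M$ is multiplied by any infinite hyperbolic group. When $M$ is multiplied by $t\ge1$ thick Euclidean buildings, it exceeds the sum of the ranks by exactly $t-1$. The upper bounds hold for coarse embeddings. In particular, $H^{n+1}$ does not embed coarsely in the product of $H^n$ and a tree. We also show that additivity fails for Hadamard surfaces with $-1\le K<0$.
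\end{abstract}

\section{Introduction}

Brady and Farb \cite{BF} found a quasi-isometric copy of $H^{m_1+\dots+m_k-k+1}$ in $H^{m_1}\times\dots\times H^{m_k}$, namely the set on which Busemann functions of the factors agree. For Hadamard manifolds of pinched negative curvature, Foertsch and Schroeder \cite{FS1} showed that this set is a bilipschitz copy of a manifold of the same kind. In \cite{FS2} they carried the construction over to Gromov hyperbolic spaces. In the recent preprint \cite{Bus} the induced metric is corrected in the direction of the Busemann function, and the result is shown to be $CAT(-1)$ for all complete $CAT(-1)$ factors. We begin with a smooth version of that result, which has a short direct proof and keeps track of the pinching.

\begin{theorem}\label{embed}
Let $X_1,\dots,X_k$ be Hadamard manifolds of dimensions $m_i$ with $-\beta^2\le K\le-1$, where $1\le\beta\le\infty$, and let $0<\varepsilon<1$. Then $X=\prod X_i$ contains a smooth submanifold $Y$ of dimension $m_1+\dots+m_k-k+1$ which, with a suitable smooth metric, is a Hadamard manifold satisfying
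\[
-\beta^2-\varepsilon\le K\le-1+\varepsilon,\qquad (1-\varepsilon)\,d_Y\le d_X|_Y\le(1+\varepsilon)\sqrt k\,d_Y .
\]
\end{theorem}

Our main concern is to show that such embeddings have the largest possible dimension, also when some factors are not manifolds. Following \cite{Gr,BS1}, the {\it hyperbolic rank} $\rank_hX$ of a metric space $X$ is the supremum of $\dim\di Y$ over all proper $CAT(-1)$ spaces $Y$ that embed quasi-isometrically in $X$. Admitting all coarse embeddings, we get a number $\rank_h^cX\ge\rank_hX$ (compare \cite{HMT}). Recall that $f$ is a {\it coarse embedding} if $d(fx,fy)$ is bounded above and below by nondecreasing unbounded functions of $d(x,y)$.

By \cite{FS1,BS1} the hyperbolic rank is additive for products of pinched Hadamard manifolds. By \cite{Le,BS1} it equals $\dim S-\rank S$ for a symmetric space $S$ of noncompact type. The upper bounds come from the subexponential corank of Buyalo and Schroeder \cite{BS1}, which is not sharp for the $3$-regular tree $T_3$. Their hyperbolic dimension \cite{BS2} is sharp for products of trees and Euclidean spaces. Neither invariant decides whether $H^3$ embeds quasi-isometrically in $H^2\times T_3$.

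Our main theorem closes this gap. It also applies to {\it regular} maps, that is, coarsely Lipschitz maps for which the preimage of each unit ball is covered by a bounded number of unit balls. A space has {\it bounded geometry} if, for each $R$, its $R$-balls are covered by a bounded number of unit balls.

\begin{theorem}\label{upper}
Let $M$ be a Hadamard manifold with a continuous map $\varphi:M\to\R^c$ whose fibres are flats. Let $X$ be any metric space of asymptotic dimension $\asdim X\le d$, where $d\ge1$. If a proper $CAT(-1)$ space $Y$ embeds coarsely in $M\times X$, then
\[
\dim\di Y\;\le\;c+d-1 .
\]
If $M\times X$ has bounded geometry, the same holds for regular maps.
\end{theorem}

Together, Theorems \ref{embed} and \ref{upper} give the following extension of the additivity theorem of \cite{FS1}.

\begin{theorem}\label{rank}
Let $M=M_1\times\dots\times M_k$, where each $M_i$ is a Hadamard manifold with $K\le-a_i^2<0$, a symmetric space of noncompact type, or a Euclidean space. Let $c_i$ be $\dim M_i-1$, $\dim M_i-\rank M_i$, or $0$, respectively, and put $c=\sum c_i$. Then $\rank_hM=\rank_h^cM=c$, and the following holds.
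\begin{description}
\item[a)] If $X$ has bounded geometry and contains a quasi-geodesic ray, then
\[
c+\rank_hX\le\rank_h(M\times X)\le\rank_h^c(M\times X)\le c+\asdim X-1 .
\]
If $X$ is an infinite hyperbolic group, all four numbers equal $c+\dim\di X$.
\item[b)] If $X$ is a product of $t\ge1$ thick Euclidean buildings with cocompact affine Weyl groups and ranks $d_1,\dots,d_t\ge1$, then
\[
\rank_h(M\times X)=\rank_h^c(M\times X)=c+d_1+\dots+d_t-1 .
\]
This exceeds the sum of the hyperbolic ranks of the factors by $t-1$.
\end{description}
\end{theorem}

In particular, for $p,t\ge1$ there is a quasi-isometric embedding, a coarse embedding, or a regular map $H^n\to H^p\times T_3^{\,t}$ if and only if $n\le p+t-1$. The embeddings were known \cite{BF,BDS}. Hume, Mackay and Tessera excluded regular maps for $n=2$, $p=t=1$, and left the general case $n=p+t$ open \cite[Theorem 1 and Section 1.4]{HMT}.

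One would like additivity to hold for all Hadamard manifolds, or at least for the product of a hyperbolic space $H^p$ with an arbitrary space. Both statements are false.

\begin{theorem}\label{examples}
{\bf a)} There is a Hadamard surface $X$ with $-1\le K<0$ such that $\rank_hX=0$ and $\rank_hX^k\ge k-1$ for all $k$.

{\bf b)} There is a proper geodesic space $W$ of bounded geometry such that $\rank_hW=0$ and $\rank_h(H^2\times W)\ge2$.
\end{theorem}

For products involving two or more arbitrary hyperbolic groups, Theorem \ref{rank} gives only bounds, and we do not determine the exact value.

We use repeatedly that $\dim(Z\times[0,1])=\dim Z+1$ for every nonempty compact metric space $Z$ \cite{Hu}.

\section{Proof of Theorem \ref{embed}}

We may assume $k\ge2$. Choose $\omega_i\in\di X_i$ and a Busemann function $b_i$ that decreases towards $\omega_i$. We regard $b_i$ and the metric $g_i$ of $X_i$ as defined on $X$, and put $g=\sum g_i$ and $q_i=g_i-db_i^2$. By \cite{HI} and Rauch comparison, $b_i$ is $C^2$ and
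\begin{equation}\label{hess}
|\nabla b_i|=1,\qquad q_i\le\Hess b_i\le\beta q_i .
\end{equation}
Inequalities involving $\beta$ are to be omitted if $\beta=\infty$.

The gradient flows give a $C^1$ identification $X=N\times\R^k$, where $N=\prod N_i$ is a product of horospheres and $b=(b_1,\dots,b_k)$ is the second projection. In these coordinates $q_i$ is a metric on $N_i$ that increases with $b_i$. On
\[
Y_0=\{b_1=\dots=b_k\}=N\times\R
\]
we use the continuous metric $h_0=g-(k-1)db_1^2=db_1^2+\sum q_i$.

\begin{lemma}\label{retract}
On $Y_0$ we have $d_{h_0}\le d_X\le\sqrt k\,d_{h_0}$.
\end{lemma}

\begin{proofof}{Lemma \ref{retract}}
The second inequality follows from $g\le kh_0$. For the first, retract $X$ onto $Y_0$ by lowering every coordinate $b_i$ to $\tau=\min_jb_j$. Along a smooth curve $\gamma$, at almost every time, $(\tau\circ\gamma)'=db_j(\gamma')$ for some $j$. The squared $h_0$-speed of the retracted curve is therefore at most $db_j(\gamma')^2+\sum q_i(\gamma',\gamma')\le g(\gamma',\gamma')$.
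\end{proofof}

Since $b$ need not be smooth, we shall replace it by a nearby map $F:X\to\R^k$. Put
\[
T_F=\{dF_1=\dots=dF_k\}\subset TX,\qquad h_F=\big(g-(k-1)dF_1^2\big)\big|_{T_F},
\]
and $G_{ij}=\langle\nabla F_i,\nabla F_j\rangle-\frac1{k-1}$. Suppose that $F$ is a submersion, that $h_F$ is positive definite, and that $(G_{ij})$ has an inverse $(G^{ij})$. Write $H_i=\Hess F_i$. For $h_F$-orthonormal $u,v\in T_F$ define
\[
K_F(u,v)=R^X(u,v,v,u)+\sum_{i,j}G^{ij}\big(H_i(u,u)H_j(v,v)-H_i(u,v)H_j(u,v)\big).
\]
If $F$ is smooth, this is the sectional curvature of $Y=\{F_1=\dots=F_k\}$ with the metric $h_F$. Indeed, $Y$ is isometric to the common zero set of the functions $F_i-\tau$ in the Lorentzian product $(X\times\R,\,g-(k-1)d\tau^2)$. Their gradients $\nu_i$ have Gram matrix $(G_{ij})$. So the second fundamental form is
\begin{equation}\label{second}
I\!I=-\sum_{i,j}G^{ij}H_j\,\nu_i ,
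\end{equation}
and the formula for $K_F$ is the Gauss equation.

\begin{lemma}\label{curv}
At every point of $X$ the quantity $K_b$ is defined, and $-\beta^2\le K_b\le-1$.
\end{lemma}

\begin{proofof}{Lemma \ref{curv}}
For $F=b$ we have $G^{ii}=0$ and $G^{ij}=-1$ for $i\ne j$. For symmetric forms $A,B$ let
\[
Q(A,B)=A(u,u)B(v,v)+A(v,v)B(u,u)-2A(u,v)B(u,v).
\]
This is bilinear, and it is nonnegative when $A,B\ge0$. We have
\[
K_b(u,v)=\sum_iR^{X_i}(u,v,v,u)-\sum_{i<j}Q(\Hess b_i,\Hess b_j).
\]
By (\ref{hess}) and the curvature bounds, $-K_b(u,v)$ lies between $P$ and $\beta^2P$, where
\[
P=\tfrac12\sum_iQ(g_i,g_i)+\sum_{i<j}Q(q_i,q_j).
\]
On $T_b$ we have $g_i=\theta+q_i$ and $h_b=\theta+\sum q_i$, where $\theta=db_1^2$ satisfies $Q(\theta,\theta)=0$. Expanding gives $P=\frac12Q(h_b,h_b)=1$.
\end{proofof}

\begin{proofof}{Theorem \ref{embed}}
The requirement that $K_F$ be defined and lie in $(-\beta^2-\varepsilon,-1+\varepsilon)$ is an open condition on the $2$-jet of $F$. It holds for $b$ by Lemma \ref{curv}. Smooth maps are dense in the strong $C^2$ topology \cite[Chapter 2]{Hi}, so it holds for smooth maps $F$ arbitrarily close to $b$.

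Define $\Phi:X\to X$ by $\Phi(n,s)=(n,F(n,s))$. If $F$ is close enough to $b$, then $\Phi$ is as close as we wish to the identity in the strong $C^1$ topology. It is then a $C^1$ diffeomorphism \cite[Chapter 2]{Hi} with bilipschitz constant close to $1$.

Since $b\circ\Phi=F$, we have $\Phi(Y)=Y_0$ and $\Phi^*h_0-h_F=\Phi^*g-g$ on $TY$. As $g\le kh_0$ on $TY_0$, the map $\Phi:(Y,h_F)\to(Y_0,h_0)$ also has bilipschitz constant close to $1$. Lemma \ref{retract} now gives the distance estimates and the completeness of $Y$. Finally, $Y\cong N\times\R$ is contractible because $X=N\times\R^k$ is.
\end{proofof}

The same construction handles convex subsets of real hyperbolic space.

\begin{corollary}\label{convex}
Let $X_1$ be a Hadamard manifold of dimension $c+1$ with $K\le-1$, and let $C\subset H^m$ be closed, convex and unbounded. Then $\rank_h(X_1\times C)\ge c+\dim\di C$.
\end{corollary}

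\begin{proofof}{Corollary \ref{convex}}
We may assume $\dim\di C\ge1$. Take $X_2=H^m$ and $\omega_2\in\di C$. Write a half-space containing $C$ as $\{\ell\le0\}$, where $\ell$ is the hyperbolic sine of the signed distance to its boundary. Then $\Hess\ell=\ell g_2$ and $|\nabla\ell|^2=1+\ell^2$. Along a gradient line of $b_2$ we have $\ell=Ae^t+Be^{-t}$. Here $B\le0$, because $\ell$ stays bounded above towards $\omega_2$. Hence, wherever $\ell\ge1$, the vector $w=\nabla\ell/\ell$ satisfies
\begin{equation}\label{w}
w\in TX_2,\qquad|w|\le\sqrt2,\qquad\langle w,\nabla b_2\rangle\ge1 .
\end{equation}

By (\ref{second}), the Hessian of $\ell|_Y$ is $\ell$ times the form $g_2-\sum G^{ij}\langle\nabla F_i,w\rangle H_j$ on $T_F$. For $F=b$ and any $w$ as in (\ref{w}), this form is at least $g_2+q_1=h_b$. Over a compact set these vectors $w$ form a compact set, so positivity for all of them is an open condition on the $2$-jet of $F$. We choose $F$ to satisfy it as well. Then $\ell$ has no interior maximum greater than $1$ on a geodesic of $Y$, so $Y\cap\{\ell\le1\}$ is convex. Intersecting over all half-spaces containing $C$, we see that
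\[
Y_C=\{(y_1,y_2)\in Y:\sinh\dist(y_2,C)\le1\}
\]
is closed and convex. After rescaling, it is a proper $CAT(-1)$ space that embeds quasi-isometrically in $X_1\times C$.

Let $n=(n_1,n_2)\in N$, where the line from $\omega_2$ through $n_2$ ends in $\di C$. We may assume that $\Phi$ moves points by less than $1/2$. Then the curves $t\mapsto\Phi^{-1}(n,t,t)$ lie in $Y_C$. They are uniform quasi-geodesics, depend continuously on $n$, and diverge from each other as $t\to\infty$. So $N_1\times(\di C\setminus\{\omega_2\})$ injects continuously into $\di Y_C$. By the countable sum theorem, $\di C\setminus\{\omega_2\}$ contains a compact set $Z$ with $\dim Z=\dim\di C$. Thus $\di Y_C$ contains $[0,1]^c\times Z$, which has the required dimension.
\end{proofof}

\section{Proof of Theorem \ref{upper}}

From now on $|xy|$ denotes the distance in any metric space, and balls are closed.

\begin{definition}
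An $r$-chain is a finite sequence of points in which consecutive points are at distance at most $r$. We write $\asdim X\le d$, with control function $\Lambda$, if for every $r$ the space $X$ has a colouring with $d+1$ colours whose monochrome $r$-chains have diameter at most $\Lambda(r)$.
\end{definition}

Let $Y$ be a $CAT(-1)$ space, and let $\psi:Y\to X$ satisfy $|\psi x\,\psi y|\le L|xy|+L$. The {\it spread} of a set $E\subset Y$ is $\diam\psi(E)$. We consider subsets $A\subset Y$ with the following property, for some integer $m\ge0$ and positive functions $\sigma$ and $V$.
\begin{description}
\item[(P)] For all $D$ and all $R\ge1$, every $\sigma(D)$-separated subset of $A$ with spread $\le D$ and diameter $\le R$ has at most $V(D)R^m$ points.
\end{description}
The heart of the proof is that fibres of this kind add nothing to the asymptotic dimension.

\begin{proposition}\label{key}
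Let $\asdim X\le d$ with control function $\Lambda$, where $d\ge1$, and let $A$ satisfy {\rm(P)}. Then $\asdim A\le d$, with a control function depending only on $L,m,\sigma,V$ and $\Lambda$.
\end{proposition}

Fix $o\in Y$. Put $\rho(x)=|ox|$ and $(x|y)=\frac12(\rho(x)+\rho(y)-|xy|)$. Let $x(u)$ be the point of $[o,x]$ at distance $u$ from $o$. The product $(x|y)$ is $1$-Lipschitz in each variable. There is a universal $\delta\ge1$ such that
\begin{gather}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta,\label{h1}\\
\min\{u,(x|y)\}-\delta\le(x(u)|y)\le\min\{u,(x|y)\},\label{h2}\\
|x(u)y(u)|\le\delta\ \text{ if }u\le(x|y),\qquad\dist(x(u),[x,y])\le\delta\ \text{ if }u\ge(x|y).\label{h3}
\end{gather}

Fix $r\ge1$. Until the end of the proof of Proposition \ref{key}, a {\it chain} is an $r$-chain in $A$. A chain $x_0,\dots,x_N$ {\it passes $z\in Y$ at level $u$} if
\[
(x_0|z)\ge u\qquad\text{and}\qquad(x_N|z)<u-\delta .
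\]
The next lemma is essentially the cut property of \cite{BS2}.

\begin{lemma}\label{cut}
For every $D$ there is $C(D)$, depending only on $D,r,m,\sigma,V$, such that every chain of spread $\le D$ has the following properties.
\begin{description}
\item[i)] If it passes $z$ at level $u$, then it meets the ball $B(z(u),C(D))$.
\item[ii)] If $\rho$ varies by at most $h$ on it, then its diameter is at most $2(h+C(D)+2\delta)$.
\end{description}
\end{lemma}

\begin{proofof}{Lemma \ref{cut}}
i) By (\ref{h1}) we have $(x_0|x_N)<u$. By (\ref{h3}), $z(u)$ is within $2\delta$ of a point $w\in[x_0,x_N]$. We must bound the distance $R$ from $w$ to the chain.

Let $E$ be a maximal $\sigma(D)$-separated subset of the chain, and put $l=r+2\sigma(D)$. Then $x_0$ and $x_N$ are joined by an $l$-chain whose inner points are distinct points of $E$. If $R>l+1$, comparison with $H^2$ shows that a step with endpoint $e\in E$ subtends an angle of at most $l/\sinh(|we|-l)$ at $w$. The triangle inequality for angles and (P) give
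\[
\pi=\angle_w(x_0,x_N)\le2l\sum_{j\ge\lfloor R\rfloor}\frac{V(D)(2j+2)^m}{\sinh(j-l)} .
\]
The right side tends to $0$ as $R\to\infty$, so $R$ is bounded.

ii) Let $x,y$ be points of the chain and $u=(x|y)+2\delta$. Either $u>\rho(x)$, or the subchain from $x$ to $y$ passes $x$ at level $u$. In both cases the minimum of $\rho$ on the chain is at most $u+C(D)$. Since $|xy|=\rho(x)+\rho(y)-2(x|y)$, the claim follows.
\end{proofof}

To prove Proposition \ref{key} we pull back a colouring of $X$. By Lemma \ref{cut}, long monochrome chains follow geodesics from $o$. We block them by pairs of balls of different colours. These balls can create new long chains, so we repeat the process with larger balls. A chain that survives $i$ rounds forces growth of degree $i$, so $m+1$ rounds suffice. The idea that repeated branching raises the degree of growth is used for $H^2$ in \cite{HMT}.

\begin{proofof}{Proposition \ref{key}}

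\smallskip\noindent{\it Step 1: Constants.}
Put $n=m+1$, $r'=Lr+L$, $D_0=\Lambda(r')$ and $\kappa_{-1}=0$. Define recursively
\begin{gather*}
\kappa_i=\max\{C(D_i+2r'),\kappa_{i-1}\}+2\delta,\\
r_i=2D_i+4r'+4(L\kappa_i+L),\qquad D_{i+1}=\Lambda(r_i)+2r_i .
\end{gather*}
Let
\[
\kappa=\kappa_n,\qquad\Theta=D_n+2(L\kappa+L),\qquad s=\sigma(9n\Theta)+10(\kappa+r+n\delta).
\]
Since $n>m$, we can choose a positive integer $p$ such that $R=50nps$ satisfies
\begin{equation}\label{choice}
p^n>V(9n\Theta)\,(5nR)^m .
\end{equation}

\smallskip\noindent{\it Step 2: Sites.}
A {\it site} is a point $z\in Y$ such that $t=\rho(z)$ is a positive multiple of $10s$, the ball $B(z,\kappa)$ meets $A$, and the segment $[z(t-10s),z]$ has spread $\le\Theta$. Let $S_0$ be the set of all sites. Let $S_{i+1}$ consist of those $z\in S_i$ for which there are $w_1,\dots,w_p\in S_i$, called children of $z$, with
\begin{equation}\label{child}
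\begin{gathered}
|zw_l|\le2R,\qquad|\psi z\,\psi w_l|\le4\Theta,\qquad(z|w_l)\ge\rho(z)-\delta,\\
(w_l|w_{l'})\le\min\{\rho(w_l),\rho(w_{l'})\}-s\quad\text{for }l\ne l'.
\end{gathered}
\end{equation}

We claim that $S_n$ is empty. Suppose $z\in S_n$, and choose children for $n$ generations. The levels $\rho$ are multiples of $10s$, so they do not decrease from parent to child. By (\ref{h1}) and induction, a descendant $x$ of $w$ satisfies $(x|w)\ge\rho(w)-n\delta$. Let $x,x'$ descend from different children $w,w'$ of one site, and put $\mu=\min\{\rho(w),\rho(w')\}$. Then
\[
\mu-s\ge(w|w')\ge\min\{\mu-n\delta,(x|x')\}-2\delta .
\]
Hence $(x|x')\le\mu-s+2\delta$, and so $|xx'|\ge s$.

The last generation thus consists of $p^n$ sites at mutual distance $\ge s$. Moving each by at most $\kappa$ into $A$, we get a $\sigma(9n\Theta)$-separated set of spread $\le9n\Theta$ and diameter $\le5nR$. This contradicts (P) and (\ref{choice}).

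\smallskip\noindent{\it Step 3: Gates.}
Call $z\in S_i$ {\it $i$-branched} if there is $w\in S_i$ with
\begin{equation}\label{branch}
|zw|\le R,\qquad|\psi z\,\psi w|\le3\Theta,\qquad\rho(z)-8s\le(z|w)\le\rho(z)-2s .
\end{equation}
For $0\le i<n$ let $\Gamma_i$ be a maximal $4s$-separated set of points of $S_i$ that are not $i$-branched. We call its elements {\it gates of order $i$}. Distinct $z,w\in\Gamma_i$ with $\rho(w)\le\rho(z)=t$ satisfy
\begin{equation}\label{apart}
(z|w)<t-8s .
\end{equation}
This is clear if $\rho(w)<t$. If $\rho(w)=t$, then $(z|w)\le t-2s$ by separation. If also $(z|w)\ge t-8s$, then $|zw|\le16s\le R$, and the points $z(t-10s)$, $w(t-10s)$ are $\delta$-close. Then $|\psi z\,\psi w|\le3\Theta$ and $z$ is $i$-branched, which is excluded.

A gate $z\in\Gamma_i$ with $\rho(z)=t$ has an {\it inner ball} $B(z(t-6s),\kappa_i)$ and an {\it outer ball} $B(z(t-4s),\kappa_i)$. By (\ref{apart}) and (\ref{h2}), the centres of the balls of order $i$ are $2s$-separated. So these balls are pairwise disjoint.

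\smallskip\noindent{\it Step 4: Colourings.}
Let $\chi_0$ be the pullback to $A$ of a colouring of $X$ at scale $r'$. To obtain $\chi_{i+1}$ from $\chi_i$, fix a colouring of $X$ at scale $r_i$ and recolour the points of $A$ in the balls of order $i$. An inner ball with centre $a$ receives the colour of $\psi(a)$. The outer ball of the same gate receives one different colour. This is where we use $d\ge1$.

We claim that $\chi_i$-monochrome chains have spread $\le D_i$. This holds for $i=0$. Assume it for $i$, and consider first a $\chi_{i+1}$-monochrome chain that avoids the inner balls of order $i$.

Such a chain meets at most one outer ball of order $i$. Otherwise, take a shortest subchain between the outer balls of two different gates. Orient it from the gate $z$ to the gate $w$, where $\rho(w)\le\rho(z)=t$. The points between its ends were not recoloured, so it has spread $\le D_i+2r'$. Its first point $x$ has $(x|z)\ge t-4s-\kappa$. By (\ref{h2}) and (\ref{apart}), its last point $y$ has $(y|z)<t-8s+\kappa$. So it passes $z$ at level $t-6s$. By Lemma \ref{cut} it meets the inner ball of $z$, a contradiction. It follows that our chain has spread at most $2(D_i+r')+2(L\kappa_i+L)$.

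Now take any $\chi_{i+1}$-monochrome chain that meets inner balls of order $i$, and list their centres as they are visited. By the bound just proved, the $\psi$-images of these centres form an $r_i$-chain in $X$. This chain is monochrome, and its $r_i$-neighbourhood contains the image of the given chain. So the given chain has spread at most $\Lambda(r_i)+2r_i=D_{i+1}$.

\smallskip\noindent{\it Step 5: No long chain survives.}
We show that $\rho$ varies by less than $(10np+21)s$ on every $\chi_n$-monochrome chain. By Step 4 and Lemma \ref{cut} ii), this proves the proposition.

Suppose not. After passing to a subchain, we have a $\chi_n$-monochrome chain $x_0,\dots,x_N$ and a positive multiple $T$ of $10s$ with
\[
\rho(x_0)\ge T+10nps,\qquad\rho(x_N)\le T-11s,
\]
such that $\rho$ varies by at most $(10np+11)s+2r$ on the chain. By Lemma \ref{cut}, its diameter is at most $(20np+23)s$, and it comes within $\kappa$ of $x_0(u)$ for every $u\in[T-10s,T+10nps]$. This part of $[o,x_0]$ therefore has spread $\le\Theta$, and the points
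\[
z_j=x_0(T+10js),\qquad0\le j\le np,
\]
are sites. Moreover, if a ball of a gate $w$ meets the chain, then
\begin{equation}\label{reach}
|z_jw|\le R\quad\text{and}\quad|\psi z_j\,\psi w|\le2\Theta\qquad\text{for all }j .
\end{equation}

\smallskip\noindent{\it Claim: If $i<n$ and $z=z_j$ lies in $S_i$, then $z$ is $i$-branched.}

\smallskip
Suppose it is not, and put $t=\rho(z)$. By the maximality of $\Gamma_i$, some gate of order $i$ is at distance less than $4s$ from $z$. Among all gates at distance less than $4s$ from $z$, choose a gate $v$ of the largest order $e\ge i$. Then $\rho(v)=t$ and $(v|z)>t-2s$. One of the two balls of $v$ was given a colour different from that of the chain. Call it $B=B(v(u),\kappa_e)$, where $u\in\{t-6s,t-4s\}$.

The chain passes $z$ at level $u$. Let $\gamma$ be a shortest subchain that does so. All points $x$ of $\gamma$ satisfy $|(x|z)-u|\le\delta+r$.

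Suppose that $\gamma$ meets a ball $B'$ with centre $w(u')$, where $w$ is a gate of order $\ge i$. Then $w\in S_i$, and (\ref{h2}) gives
\[
\big|\min\{u',(w|z)\}-u\big|\le2\delta+r+\kappa<s .
\]
In particular $(w|z)>t-7s$. Since $z$ is not $i$-branched, (\ref{reach}) forces $(w|z)>t-2s$. The minimum above is therefore $u'$. It follows that $u'=u$, $\rho(w)=t$ and $|zw|<4s$. So $w$ has order at most $e$. If the order is $e$, then $w=v$ by (\ref{h1}) and (\ref{apart}), and $B'=B$. If it is smaller, then $B'\subset B$, because $|w(u)v(u)|\le2\delta$.

Thus $\gamma$ meets no ball of order greater than $e$. A point of $\gamma$ in $B$ would keep the colour of $B$, so $\gamma$ avoids $B$. By the last paragraph it then avoids all balls of order $\ge i$. Hence $\gamma$ is $\chi_i$-monochrome and has spread $\le D_i$. By Lemma \ref{cut} it meets $B(z(u),\kappa_i-2\delta)$, which is contained in $B$. This contradiction proves the Claim.

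\smallskip
We now show by induction on $i$ that $z_j\in S_i$ for $j\le(n-i)p$. The case $i=0$ is known. Assume the statement for some $i<n$, and let $j\le(n-i-1)p$. By the Claim, each of $z_{j+1},\dots,z_{j+p}$ is $i$-branched. Choose $w_l\in S_i$ for $z_{j+l}$ as in (\ref{branch}), and put $t_l=\rho(z_{j+l})$.

Then $\rho(w_l)\ge t_l$, $|z_jw_l|\le2R$ and $|\psi z_j\,\psi w_l|\le4\Theta$. By (\ref{h1}) we have $(z_j|w_l)\ge\rho(z_j)-\delta$, and likewise $(z_{j+l}|w_{l'})\ge t_l-\delta$ for $l<l'$. Since $(z_{j+l}|w_l)\le t_l-2s$, another use of (\ref{h1}) gives $(w_l|w_{l'})\le t_l-2s+\delta$. So (\ref{child}) holds, and $z_j\in S_{i+1}$.

For $i=n$ we obtain $z_0\in S_n$, contrary to Step 2.
\end{proofof}

As in \cite{BS1}, we now decompose $Y$ by means of $\varphi$. The map $\varphi$ need not be Lipschitz, and we control only its exact fibres. We get around this by magnifying $\R^c$, and then apply the following Hurewicz theorem \cite[Section 4]{BDLM}.

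\medskip
{\it Let $F:W\to W'$ be a Lipschitz map of metric spaces. Suppose that, for each $R$, the sets $E\subset W$ with $\diam F(E)\le R$ satisfy $\asdim E\le d$ with a common control function. Then $\asdim W\le\asdim W'+d$.}

\begin{proofof}{Theorem \ref{upper}}
Let $f=(f_M,\psi):Y\to M\times X$ be the given map. Since $Y$ is geodesic, $f$ is coarsely Lipschitz. Using a partition of unity on $Y$ and the centre of mass in $M$, we change $f_M$ by a bounded amount so that it becomes continuous. This preserves the hypotheses. Choose $L\ge1$ with $|fx\,fy|\le L|xy|+L$. Put $G=\varphi\circ f_M$, and for $a\in\R^c$ let $A_a$ be the open $1$-neighbourhood of $G^{-1}(a)$.

The sets $A_a$ satisfy (P), with $m=\dim M$ and with $\sigma,V$ independent of $a$. To see this, take a $\sigma$-separated subset of spread $\le D$ and diameter $\le R$, and move its points by at most $1$ into $G^{-1}(a)$. The new set is $(\sigma-2)$-separated. Its $f$-image lies in the product of a ball of radius $4LR$ in a flat and a set of diameter $\le D+4L$ in $X$.
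\begin{itemize}
\item If $f$ is a coarse embedding and $\sigma=\sigma(D)$ is large, the components in the flat are $1$-separated. So there are at most $(9LR)^m$ points.
\item In the regular case the product is covered by $\mathrm{const}(D)\,R^m$ unit balls, and $\sigma=5$ suffices.
\end{itemize}
By Proposition \ref{key}, $\asdim A_a\le d$ with a common control function.

Let $B_j=B(o,j)$, which is compact. The set $\R^c\setminus G(B_j\setminus A_a)$ is an open neighbourhood of $a$. By the Lebesgue number lemma there is $\eta_j>0$ such that every $E\subset B_j$ with $\diam G(E)\le\eta_j$ lies in some $A_a$. Give
\[
W=\big\{(y,\;jG(y)/\eta_j,\;j^2):\ j=1,2,\dots,\ y\in B_j\big\}\subset Y\times\R^c\times\R
\]
the sum metric. Let $F$ be its projection to $W'=\R^c\times\{1,4,9,\dots\}$. Note that $\asdim W'=c$.

Let $E\subset W$ with $\diam F(E)\le R$. If all points of $E$ have $j\le R$, then $\diam E\le3R$. Otherwise they all have the same $j>R$. Then the projection of $E$ to $Y$ lies in some $A_a$, and this projection decreases distances by at most $R$. So the Hurewicz theorem applies, and $\asdim W\le c+d$.

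Consequently $W$ has an open cover of multiplicity $\le c+d+1$ by sets of diameter at most some $\Delta$. Each $B_j$ embeds topologically in $W$. So it has such a cover too, with $\Delta$ independent of $j$.

We may assume $\di Y\ne\emptyset$. Write $\xi(\cdot)$ for the ray from $o$ to $\xi\in\di Y$, and pull the cover of $B_j$ back by
\[
\di Y\times[\tfrac12,1]\to B_j,\qquad(\xi,u)\mapsto\xi(ju).
\]
Two points in one set of the resulting cover satisfy $|u-u'|\le\Delta/j$ and $(\xi|\xi')\ge(j-\Delta)/2$. So the mesh of these covers tends to $0$ as $j\to\infty$. Hence
\[
\dim\di Y+1=\dim\big(\di Y\times[\tfrac12,1]\big)\le c+d .
\]
\end{proofof}

\section{Proof of Theorem \ref{rank}}

{\it Upper bounds.} Each $M_i$ has a continuous map to $\R^{c_i}$ whose fibres are flats (compare \cite{BS1}).
\begin{itemize}
\item If $K\le-a_i^2$, fix $\omega\in\di M_i$. Send $x$ to the other endpoint of the line from $\omega$ through $x$, which lies in $\di M_i\setminus\{\omega\}\cong\R^{c_i}$.
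\item If $M_i=NA\cdot o$ is symmetric, use the Iwasawa projection $na\cdot o\mapsto n\in N\cong\R^{c_i}$.
\item If $M_i$ is Euclidean, use a constant map.
\end{itemize}
The product of these maps satisfies the hypothesis of Theorem \ref{upper}. Taking a point for $X$ and $d=1$ gives $\rank_h^cM\le c$. In a) we have $\asdim X\ge1$ because $X$ contains a quasi-geodesic ray, so the upper bound follows. A Euclidean building of rank $d_i$ has asymptotic dimension at most $d_i$ \cite[Proposition 3.3]{LS}. Since asymptotic dimension is subadditive for products, the upper bound in b) follows too.

\medskip
{\it Lower bounds.} Each $M_i$ contains a quasi-isometrically embedded Hadamard manifold of dimension $c_i+1$ with $K\le-1$. For symmetric spaces this is Leuzinger's theorem \cite{Le}. In the other cases take $M_i$ rescaled, or a line. By Theorem \ref{embed}, $M$ contains such a manifold $M_0$ of dimension $c+1$. Thus $\rank_hM\ge c$.

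In a), let $Y$ be an unbounded proper $CAT(-1)$ space that embeds quasi-isometrically in $X$. Since $X$ has bounded geometry, $Y$ has bounded growth at some scale. By \cite{BoS} it is then quasi-isometric to a closed convex subset $C$ of some $H^m$. Corollary \ref{convex} gives
\[
\rank_h(M\times X)\ge\rank_h(M_0\times C)\ge c+\dim\di Y .
\]
An infinite hyperbolic group $X$ is itself quasi-isometric to such a set $C$ \cite{BoS}, and it satisfies $\asdim X=\dim\di X+1$ \cite{BL}. This completes a).

In b), the $i$-th building contains a bilipschitz copy of $T_3^{\,d_i}$ \cite{BN}. So $X$ contains one of $T_3^{\,d}$, where $d=\sum d_i$. The space $H^d$ embeds quasi-isometrically in $T_3^{\,d}$ \cite{BDS}, where $H^1=\R$. Theorem \ref{embed} applied to $M_0\times H^d$ gives $\rank_h(M\times X)\ge c+d-1$. Finally, the $i$-th building contains $H^{d_i}$, and Theorem \ref{upper} with $M=\R$ shows that its hyperbolic rank is exactly $d_i-1$. \hfill{\bf q.e.d.}

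\section{Proof of Theorem \ref{examples}}

We use the following facts about a proper $CAT(-1)$ space $Y$. The function $e^{-(\xi|\eta)}$ is a metric on $\di Y$ \cite{Bo}. If $\dim\di Y\ge1$, then $\di Y$ contains a nondegenerate continuum $Z$. By the Morse lemma, a quasi-isometric embedding of the union of the rays from a point to $Z$ into a proper $CAT(-1)$ space induces an embedding of $Z$ in the boundary of that space.

\medskip
{\bf a)} Start with the complete hyperbolic thrice-punctured sphere. Its cusps have the metric $du^2+e^{-2u}d\theta^2$, $u\ge0$. Replace $e^{-u}$ by a smooth function $w(u)$ that agrees with it for $u\le1$, decreases to a positive limit, and has bounded positive second derivative. The curvature $-w''/w$ is negative and bounded. Let $X$ be the universal cover, rescaled so that $-1\le K<0$.

Let $X_0\subset X$ be the preimage of the compact part. It is a Lipschitz retract of $X$, and a free group of rank $2$ acts on it geometrically. So $X_0$ is quasi-isometric to $T_3$. By \cite{BDS}, $H^k$ embeds quasi-isometrically in $X^k$, and thus $\rank_hX^k\ge k-1$. The components of $X\setminus X_0$ are uniformly bilipschitz to Euclidean half-planes.

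Suppose that $f:Y\to X$ is a quasi-isometric embedding with $\dim\di Y\ge1$, and choose $Z$ as above. Let $\xi\in Z$, let $e^{-t}<\frac12\diam Z$, and let $s>0$. Since $Z$ is connected, it contains a point $\eta_j$ at distance $je^{-t-s}$ from $\xi$ for each integer $0\le j\le e^s$. The points $\eta_j(t+2s)$ are $2s$-separated and lie in $B(\xi(t),2s+\delta)$.

For large $s$, the ratio of the diameter of their $f$-image to its separation is bounded independently of $s$. In a half-plane such a set has boundedly many points. We fix $s$ with $e^s$ above this bound. Then $f(\xi(t))$ must lie within a bounded distance of $X_0$, uniformly in $\xi$ and $t$. Hence the union of the rays from $o$ to $Z$ embeds quasi-isometrically in $T_3$. This is impossible, because $\di T_3$ is totally disconnected. So $\rank_hX=0$.

\medskip
{\bf b)} Write the metric of $H^2$ as $du^2+e^{2u}dy^2$. Let $(y_j)_{j\ge1}$ be a sequence in which every rational number occurs infinitely often, and put
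\[
I_j=\{y=y_j,\ 3j^2\le u\le3j^2+j\}.
\]
Then $\dist(I_i,I_j)\ge i+j$ for $i\ne j$. Let $W$ be $H^2$ with an edge $e_j$ of length $1$ attached to the two ends of each $I_j$. A ball of radius $R$ in $W$ meets at most one edge, or only edges with $j\le2R$. So $W$ is proper and has bounded geometry.

The inclusion $H^2\to W$ is $1$-Lipschitz. Conversely, for $a,b\in H^2$,
\begin{equation}\label{worm}
|ab|_{H^2}\le2|ab|_W+|u(a)-u(b)| .
\end{equation}
Indeed, $|ab|_{H^2}\le|ab|_W+J$, where $J$ is the sum of the indices of the edges on a $W$-geodesic from $a$ to $b$. If there are at least two edges, then $J\le|ab|_W$ by the spacing of the $I_j$. If there is just one, then $J\le|ab|_W+|u(a)-u(b)|$.

By Lemma \ref{retract}, the map $(x,y,u)\mapsto((x,u),(y,u))$ is a bilipschitz embedding of $H^3$ in $H^2\times H^2$. The first factor controls $u$. So by (\ref{worm}) the same map is a quasi-isometric embedding in $H^2\times W$. Thus $\rank_h(H^2\times W)\ge2$.

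Clearly $\rank_hW\ge0$. Suppose that $f:Y\to W$ is a quasi-isometric embedding with $\dim\di Y\ge1$. A noncontractible loop of length $\le R$ in $W$ can traverse only edges with $j\le R$. Hence, for any given radius, the universal covering $\widetilde W\to W$ is isometric on all balls of that radius whose centres project outside a certain bounded set.

Choose $Z$ as above, a point $\xi\in Z$, a point $o'$ far out on the ray to $\xi$, and a small nondegenerate subcontinuum $Z'\ni\xi$. Let $Y'$ be the union of the rays from $o'$ to $Z'$. We can arrange that $f(Y')$ avoids the bounded set belonging to a radius that is large compared with $\delta$ and the constants of $f$.

Lift $f$ along the rays from $o'$, in steps of length at most $1$, to a map $\tilde f:Y'\to\widetilde W$. Segments from $o'$ with $\delta$-close endpoints stay $\delta$-close. Therefore $|\tilde fx\,\tilde fy|=|fx\,fy|$ whenever $|xy|\le\delta$. By (\ref{h3}), any $x,y\in Y'$ are joined by a $\delta$-chain in $Y'$ with at most $|xy|+3$ steps. So $\tilde f$ is coarsely Lipschitz. Since the covering is $1$-Lipschitz, $\tilde f$ is a quasi-isometric embedding.

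The space $\widetilde W$ is a tree of hyperbolic planes joined by edges, and it is proper and $CAT(-1)$. Each edge splits its boundary into two open sets. So the image of $Z'$ lies in the boundary circle of a single plane. It contains an arc, and hence a rational point $y$. The vertical ray over $y$ in this plane is then at finite Hausdorff distance from the $\tilde f$-image of a ray in $Y'$. It also contains lifts of infinitely many $I_j$. Their endpoints give pairs of points of $Y$ that are arbitrarily far apart and whose $f$-images are at bounded distance. This contradiction shows that $\rank_hW=0$. \hfill{\bf q.e.d.}

\end{document}
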